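\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{xA}{Theorem A}
\newtheorem*{xB}{Theorem B}
\newtheorem*{xC}{Corollary C}
\newtheorem*{xD}{Theorem D}
\newtheorem*{xE}{Theorem E}
\newtheorem*{xF}{Corollary F}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Haagerup property and amenability via associated flows and ergodic index of 0-type actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a non-compact locally compact second countable group. We determine the associated flows and the ergodic indices of the free, sharply weak mixing $G$-actions of 0-type whose Koopman representations have almost invariant vectors. If $G$ is amenable, every ergodic flow occurs together with every index $k\in\{1,2,\dots,\infty\}$. If $G$ has the Haagerup property but is not amenable, every ergodic flow occurs and the index is necessarily infinite. This strengthens Danilenko's criteria for the Haagerup property and extends the Kakutani--Parry theorem to all amenable $G$. We also show that, for an arbitrary $G$, every ergodic flow is associated with a free weakly mixing $G$-action.
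\end{abstract}

\section{Introduction}

We fix a locally compact second countable group $G$ and assume that it is not compact. A unitary representation $V$ of $G$ has \emph{almost invariant vectors} if there are unit vectors $\xi_n$ such that $\|V(g)\xi_n-\xi_n\|\to0$ uniformly on compact subsets of $G$. The group has \emph{the Haagerup property} if some such $V$ tends weakly to $0$ as $g\to\infty$; see \cite{Ch--Va}. All amenable groups have this property. Delabie, Jolissaint and Zumbrunnen \cite{DeJoZu} showed that $V$ can be taken to be the Koopman representation of an infinite measure preserving action. Danilenko \cite[Theorem~B]{Da1} then found such an action with strong ergodic properties (the definitions are in \S\ref{sec2}).

\begin{xA}[\cite{Da1}]
$G$ has the Haagerup property if and only if it has a free, sharply weak mixing action of 0-type that preserves an infinite $\sigma$-finite measure and has an exhausting F{\o}lner sequence.
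\end{xA}

Two classical invariants of an ergodic nonsingular action $T$ lead to a finer question. The first is Krieger's \emph{associated flow}. It is the translation flow on $\R$ exactly when $T$ preserves an equivalent $\sigma$-finite measure. The second is the \emph{ergodic index}, the supremum of those $k$ for which the Cartesian power $T^{\times k}$ is ergodic. Which values of these invariants are compatible with the other properties in Theorem~A?

Several partial answers are known. Arano, Isono and Marrakchi \cite[Theorem~7.7]{ArIsMa} realized type $III_1$, that is the trivial flow, for each Haagerup group. Danilenko \cite[Theorem~B]{Da2} realized type $II_\infty$ and each type $III_\lambda$, $0\le\lambda\le1$, by 0-type actions of infinite ergodic index. Type $III_0$, however, comprises all non-transitive ergodic flows. Berendschot and Vaes \cite{BeVa} realized the tail boundary flows of sequences of Poisson distributions by weakly mixing actions of any group without property~(T). Such flows are approximately transitive, and not all ergodic flows are \cite{CoWo1}, \cite{CoWo2}. As for the index, Kakutani and Parry \cite{KaPa} realized every finite value for $G=\Z$; see also \cite{AdSi}. Danilenko \cite{Da3} did this, with 0-type actions, for countable Abelian groups containing an element of infinite order.

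Our main result answers the question completely.

\begin{xB}
Let $W$ be an ergodic nonsingular flow and let $k\in\{1,2,\dots,\infty\}$. The following are equivalent.
\begin{enumerate}
\item There is a free, sharply weak mixing nonsingular $G$-action of 0-type, with associated flow $W$ and ergodic index $k$, whose Koopman representation has almost invariant vectors.
\item Either $G$ is amenable, or $G$ has the Haagerup property and $k=\infty$.
\end{enumerate}
If (ii) holds then the action in (i) can be chosen with stable associated flow $W$.
\end{xB}

Here \emph{stable} means that the product with each ergodic probability preserving action is ergodic and has associated flow $W$. In the setting of Theorem~A we obtain the following.

\begin{xC}
Let $k\in\{1,2,\dots,\infty\}$. An action as in Theorem~A of ergodic index $k$ exists if and only if condition (ii) of Theorem~B holds. It can be chosen to have, in addition, a F{\o}lner sequence of sets of measure~$1$. In particular, $G$ is amenable if and only if it has an action as in Theorem~A of finite ergodic index.
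\end{xC}

Thus the Kakutani--Parry phenomenon occurs for every amenable $G$, including torsion groups and non-unimodular groups.

The actions in Theorem~B are skew products. The base is an infinite product of mixing probability preserving actions, and a cocycle with values in $\Z$ or $\Z^2$ drives an arbitrary ergodic action on the fiber. Extensions of this kind are known as Rokhlin cocycle extensions \cite{LeLe}, and our cocycles are discrete relatives of the Gaussian ones in \cite{ArIsMa}, \cite{MaVa}. As in \cite{DaLe} and \cite{Da1}, the Schmidt--Walters theorem reduces ergodicity to conservativeness.

The main difficulty is to make the $k$-th power conservative and the $(k+1)$-st dissipative. As in \cite{Da3}, this comes down to the divergence of one series and the convergence of another. For a general amenable group, however, the terms involve intersections of independent random translates of a F{\o}lner set, whose sizes we cannot compute. We tune the construction to a quantile of the size of the $k$-fold intersection, and control the $(k+1)$-fold intersection by the Loomis--Whitney inequality.

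Our next result concerns pairs. For a closed subgroup $H$, the pair $H\subset G$ \emph{has property~(T)} if every unitary representation of $G$ with almost invariant vectors has a non-zero $H$-invariant vector. The following strengthens \cite[Theorem~D]{Da1}, which produces an infinite invariant measure and a weakly mixing restriction to $H$.

\begin{xD}
Let $H\subset G$ be a non-compact closed subgroup and let $W$ be an ergodic flow. The pair $H\subset G$ fails to have property~(T) if and only if there is a free nonsingular $G$-action $T$ such that its Koopman representation has almost invariant vectors, and $T\restriction H$ has infinite ergodic index, stable associated flow $W$ and no equivalent invariant probability.
\end{xD}

If almost invariant vectors are not required, even Kazhdan groups have actions with the remaining properties.

\begin{xE}
If $G$ is unimodular then, for every ergodic flow $W$, there is a free, sharply weak mixing $G$-action of 0-type with stable associated flow $W$ and ergodic index $1$.
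\end{xE}

\begin{xF}
For every $G$ and every ergodic flow $W$, there is a free weakly mixing $G$-action with stable associated flow $W$.
\end{xF}

For countable $G$ and the types $III_\lambda$, $0<\lambda\le1$, Corollary~F is due to Vaes and Wahl \cite[\S8]{VaWa}. The proof of Theorem~E combines their method of inducing from $\Z$ with Theorem~B. We do not know whether unimodularity can be dropped from Theorem~E. Nor do we determine which finite indices $k\ge2$ occur for a non-amenable group when almost invariant vectors are not required.

Section~\ref{sec2} contains the definitions and the general properties of our skew products. In Section~\ref{sec3} we prove the necessity in Theorem~B and settle the case $k=\infty$. The case of finite $k$ and Corollary~C are treated in Section~\ref{sec4}. Theorems~D and~E and Corollary~F are proved in Section~\ref{sec5}.

\section{Definitions and preliminaries}\label{sec2}

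\subsection*{Nonsingular $G$-actions}
Measure spaces are standard and $\sigma$-finite, actions are Borel and nonsingular, and relations between sets or functions hold mod~$0$. We abbreviate ``probability preserving'' to pmp. The Koopman representation of an action $T$ on $(X,\mu)$ is
$$U_T(g)\xi:=\xi\circ T_g^{-1}\cdot(d\mu\circ T_g^{-1}/d\mu)^{1/2},\qquad \xi\in L^2(X,\mu).$$

\begin{definition}\label{def2.1}
\begin{enumerate}
\item A set $A\subset X$ is \emph{transient} if $\{g\in G\mid\mu(T_gA\cap A)>0\}$ is relatively compact. The measurable union of the transient sets is the \emph{dissipative part} $\mathcal D(T)$. Its complement is the \emph{conservative part} $\mathcal C(T)$. The action is \emph{conservative} if $\mathcal C(T)=X$ and \emph{totally dissipative} if $\mathcal D(T)=X$.
\item $T$ is \emph{weakly mixing} if $T\times R$ is ergodic for each ergodic pmp action $R$. It is \emph{sharply weak mixing} if it is ergodic and conservative and, for each ergodic conservative action $R$, the product $T\times R$ is ergodic or totally dissipative.
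\item $T$ is \emph{of 0-type} if $U_T(g)\to0$ weakly as $g\to\infty$.
\item Let $T$ preserve $\mu$. Sets $A_n$ of finite positive measure form a \emph{F{\o}lner sequence} if $\mu(T_gA_n\triangle A_n)/\mu(A_n)\to0$ uniformly on compact subsets of $G$. The sequence is \emph{exhausting} if it increases to $X$.
\item The \emph{Maharam extension} $\widetilde T$ acts on $X\times\R$ by
$$\widetilde T_g(x,t):=\Big(T_gx,\ t+\log\frac{d\mu\circ T_g}{d\mu}(x)\Big).$$
The action of the translations in $t$ on the $\sigma$-algebra of $\widetilde T$-invariant sets is the \emph{associated flow} $W^T$.
\end{enumerate}
\end{definition}

The sets $\mathcal C(T)$ and $\mathcal D(T)$ are invariant under $T$ and under each transformation commuting with $T$. An extension of a totally dissipative action is totally dissipative, because preimages of transient sets are transient. We will use the following known results.

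\begin{fact}\label{fac2.2}
\begin{enumerate}
\item An action is totally dissipative if and only if its partition into orbits is measurable and almost all stabilizers are compact {\rm\cite[Appendix]{ArIsMa}, \cite{AvPe}}. So our terminology agrees with that of {\rm\cite{Da1}}.
\item Let $S$ be a mixing pmp action on $Y$ and let $R$ be any action. Then $\mathcal C(S\times R)=Y\times\mathcal C(R)$, and each invariant subset of this set has the form $Y\times E$ with $E$ invariant under $R$ {\rm\cite{ScWa}, \cite[Theorem~7.3]{ArIsMa}, \cite[Lemma~2.3 and Corollary~2.4]{Da1}}.
\item If $T\times T$ is ergodic then $T$ is weakly mixing {\rm\cite[Theorem~1.1]{GlWe}}.
\item Each ergodic flow is the associated flow of an ergodic transformation with no equivalent invariant probability {\rm\cite{Kr}, \cite{Ha}}. For the translation flow we always take the shift on $\Z$.
\end{enumerate}
\end{fact}

\begin{corollary}\label{cor2.3}
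\begin{enumerate}
\item An ergodic action with a free pmp factor is free and conservative.
\item If $T$ is free and conservative and $T^{\times l}$ is totally dissipative then $T^{\times l}$ is not ergodic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fact~\ref{fac2.2}(i), an ergodic totally dissipative action is transitive, and so are its factors. A free transitive action is the action of $G$ on itself, which is totally dissipative and has no invariant probability. Both claims follow.
\end{proof}

\subsection*{Return times}
Let $m$ be a left Haar measure on $G$. Let $\Delta$ be the modular function, so that $m':=\Delta^{-1}m$ is right invariant. Denote by $\sigma$ the restriction of $m'$ to $\{\Delta\ge1/2\}$. Then
$$\sigma\le 2m,\qquad\sigma(G)=\infty,\qquad\sigma(Kg)\le m'(K)$$
for all compact $K\subset G$ and $g\in G$. If $G$ is unimodular then $\sigma=m$. We need the following form of Hopf's criterion.

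\begin{lemma}\label{lem2.4}
Let $T$ preserve $\mu$ and let $\mu(A)<\infty$. Then a.e. $x\in A$ belongs to $\mathcal C(T)$ if and only if $\sigma\{g\mid T_gx\in A\}=\infty$. In particular, the product of a conservative measure preserving action with a pmp action is conservative.
\end{lemma}

\begin{proof}
Let $B$ be transient, with $\mu(T_gB\cap B)=0$ for $g$ outside a compact set $K$. By Fubini's theorem, for a.e. $x$, almost every pair $g,h$ in $\{g\mid T_g^{-1}x\in B\}$ satisfies $g^{-1}h\in K$. Hence this set has $m$-measure at most $m(K)$, and
$$\int_Bm\{g\mid T_gx\in A\}\,d\mu(x)=\int_Am\{g\mid T_g^{-1}x\in B\}\,d\mu(x)\le m(K)\mu(A).$$
Thus $\sigma\{g\mid T_gx\in A\}<\infty$ a.e. on $\mathcal D(T)$.

Conversely, suppose that $\sigma\{g\mid T_gx\in A\}$ is bounded on a set $B\subset A\cap\mathcal C(T)$ of positive measure. Then $\phi(g):=\mu(B\cap T_g^{-1}B)$ is $\sigma$-integrable. Choose a compact neighborhood $O$ of the identity such that $\Delta(u)\ge1/2$ and $\mu(B\triangle T_u^{-1}B)<\mu(B)/4$ for $u\in O$.

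Let $K$ be compact and symmetric. No subset of $B$ of positive measure is transient. By exhaustion, $B$ is therefore a countable disjoint union of sets $B_i\cup T_{g_i}B_i$ with $g_i\notin K$. Replacing $(g_i,B_i)$ by $(g_i^{-1},T_{g_i}B_i)$ where necessary, we may assume that $\Delta(g_i)\ge1$. Since $\sum_i\mu(B_i)\ge\mu(B)/2$, we have for $u\in O$
$$\sum_i\mu(B_i\cap T_{ug_i}^{-1}B)=\mu\Big(\bigsqcup_iT_{g_i}B_i\cap T_u^{-1}B\Big)\ge\frac{\mu(B)}4.$$
The $B_i$ are disjoint, $m'$ is right invariant, and $\sigma=m'$ on $Og_i$. Therefore
$$\int_{O(G\setminus K)}\phi\,d\sigma\ge\sum_i\int_{Og_i}\mu(B_i\cap T_h^{-1}B)\,dm'(h)\ge\frac{m'(O)\mu(B)}4.$$
As $K$ is arbitrary, this contradicts the integrability of $\phi$.

For the last assertion, apply the criterion to the product of $A$ with the whole probability space.
\end{proof}

\subsection*{A Poisson action}
Let $\Pi$ be the space of configurations of the Poisson point process on $G\times\R_+\times[0,1)$ with intensity $m\otimes dt\otimes du$. We call the three coordinates of a point its \emph{position}, \emph{time} and \emph{mark}. The group $G$ acts on $\Pi$ by left translation of positions. This pmp action is mixing, because the restrictions of the process to disjoint sets are independent. It is free, because almost surely distinct points have distinct times.

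\subsection*{Skew products over infinite direct products}

\begin{definition}\label{def2.5}
For $n\ge1$, let $S_n$ be a pmp $G$-action on $(Y_n,\gamma_n)$, written $y\mapsto gy$, and let $f_n:Y_n\to\Z^d$ be measurable. We call $(S_n,f_n)_{n\ge1}$ an \emph{admissible sequence of rank $d$} if
\begin{itemize}
\item $S_1$ is free,
\item $f_n$ is uniformly distributed on a box in $\Z^d$ whose shortest side $\ell_n$ tends to infinity, and
\item $\sum_n\sup_{g\in K}\gamma_n\{y\mid f_n(gy)\ne f_n(y)\}<\infty$ for each compact $K\subset G$.
\end{itemize}
\end{definition}

Given such a sequence, let $(Y,\gamma):=\bigotimes_n(Y_n,\gamma_n)$ with the diagonal action. We write $Y=Y_{\le n}\times Y_{>n}$ and put
$$h_n(y):=\sum_{j\le n}f_j(y_j),\qquad c_n(g,y):=\sum_{j>n}\big(f_j(gy_j)-f_j(y_j)\big),\qquad c:=c_0.$$
For each $g$, the series has a.e. only finitely many non-zero terms. Thus $c_n$ is a cocycle, and we use a strict version of it \cite[Theorem~B.9]{Zi}. Note that
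\begin{equation}\label{2-1}
c(g,y)=h_n(gy)-h_n(y)+c_n(g,y).
\end{equation}
Since $f_n$ is uniform on a box and independent of the other $f_j$, we have
\begin{equation}\label{2-2}
\Big|\int a(h_p-h_n+e)\,d\gamma-\int a(h_p-h_n)\,d\gamma\Big|\le\frac{2\|a\|_\infty}{\ell_n}
\end{equation}
for all $p<n$, all bounded functions $a$ on $\Z^d$ and all standard basis vectors $e$.

For a nonsingular $\Z^d$-action $Q=(Q^v)_{v\in\Z^d}$ on $(Z,\nu)$, define a $G$-action on $(Y\times Z,\gamma\otimes\nu)$ by
$$T^Q_g(y,z):=(gy,\,Q^{c(g,y)}z).$$
If $Q$ is the translation action on $\Z^d$ with counting measure, we write $T^0$ for $T^Q$. This action preserves an infinite measure.

The sequence $(S_n^{\times l},f_n^{\times l})$ is admissible of rank $ld$. Its skew products include $(T^0)^{\times l}$ and $(T^Q)^{\times l}$. The latter corresponds to the product action of $(\Z^d)^l$ on $Z^l$, which is ergodic if $Q$ is.

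\begin{proposition}\label{pro2.6}
\begin{enumerate}
\item $U_{T^Q}$ has almost invariant vectors. The action $T^0$ has an exhausting F{\o}lner sequence and a F{\o}lner sequence of sets of measure $1$.
\item Let $Q$ be ergodic. If $(T^0)^{\times l}$ is ergodic then so is $(T^Q)^{\times l}$. If $T^0$ is weakly mixing then $T^Q$ has stable associated flow $W^Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{2-1} and admissibility, the distributions of $c(g,\cdot)$, $g\in K$, form a tight family for each compact $K$. Average a probability density on $Z$ over the cube $[0,j)^d\subset\Z^d$, and let $\zeta_j$ be the square root of the result. Then $\|U_Q(v)\zeta_j-\zeta_j\|^2\le2|v|_1/j$. By tightness,
$$\|U_{T^Q}(g)(1\otimes\zeta_j)-1\otimes\zeta_j\|^2=\int\|U_Q(c(g,y))\zeta_j-\zeta_j\|^2\,d\gamma(y)\to0$$
uniformly on $K$. For the same reason the sets $Y\times[-j,j]^d$ form a F{\o}lner sequence for $T^0$. The graph of $h_n$ has measure $1$. By \eqref{2-1}, $T^0_g$ maps $(y,h_n(y))$ into this graph whenever $c_n(g,y)=0$. So these graphs form a F{\o}lner sequence too.

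(ii) Let $R$ be an action on $Z'$ such that $T^0\times R$ is ergodic, and let $P$ be any $\Z^d$-action. Let $F$ be a $(T^P\times R)$-invariant function. For a.e. $z$, the function $(y,v,r)\mapsto F(y,P^vz,r)$ is $(T^0\times R)$-invariant, hence constant. Therefore $F$ is a $P$-invariant function of $z$ alone.

The first claim follows on applying this to the $l$-th power of the sequence, with $R$ trivial. For the second, let $R$ be an ergodic pmp action. Taking $P=Q$ shows that $T^Q\times R$ is ergodic. Its Maharam extension is $T^{\widetilde Q}\times R$, so taking $P=\widetilde Q$ identifies its associated flow with $W^Q$.
\end{proof}

\begin{proposition}\label{pro2.7}
Let all $S_n$ be mixing and let $Q$ be ergodic.
\begin{enumerate}
\item If $Q$ has no equivalent invariant probability then $T^Q$ is of 0-type.
\item For each ergodic $G$-action $R$, the product $T^Q\times R$ is ergodic or totally dissipative.
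\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Phi_n(y,z):=(y,Q^{-h_n(y)}z)$. By \eqref{2-1}, $\Phi_n$ conjugates $T^Q$ to the direct product of the mixing action on $Y_{\le n}$ and the skew product on $Y_{>n}\times Z$ defined by $c_n$.

(i) View $L^2(Y\times Z)$ as $L^2(Y;L^2(Z))$. The unitary induced by $\Phi_n$ is $(\Psi_n\xi)(y)=U_Q(-h_n(y))\xi(y)$. Let $I_n$ be integration over $Y_{\le n}$ and let $P_n:=\Psi_n^{-1}I_n\Psi_n$. The subspace $\ker P_n$ is invariant. On it, $U_{T^Q}$ is the tensor product of the representation in $L^2(Y_{\le n})\ominus\mathbb C$ with another representation. Hence it tends weakly to $0$ there.

It remains to show that $P_n\to0$ strongly. Let $\xi=a\otimes\zeta$ with $a\in L^2(Y_{\le p})$ and $\zeta\in L^2(Z)$. For $n>p$, the function $I_n\Psi_n\xi$ is constant with value $M_{p+1}\cdots M_n\zeta'$, where
$$M_j:=\int U_Q(-f_j)\,d\gamma_j,\qquad\zeta':=\int a\,U_Q(-h_p)\zeta\,d\gamma.$$
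The $M_j$ are averages of $U_Q$ over boxes whose sides tend to infinity, and $U_Q$ has no non-zero invariant vector. By the mean ergodic theorem, $\|P_n\xi\|\le\|M_n\zeta'\|\to0$. Such vectors $\xi$ span a dense subspace.

(ii) Let $E$ be either $\mathcal C(T^Q\times R)$ or an invariant subset of it. By Fact~\ref{fac2.2}(ii), for each $n$ there is a function $F_n$ such that
$$1_E(y,z,r)=F_n(y_{>n},Q^{-h_n(y)}z,r).$$
Let $u_n(z,r)$ be the integral of $F_n(\cdot,z,r)$ over $Y_{>n}$. Then the integral of $1_E$ over $Y_{>n}$ is $u_n(Q^{-h_n(y)}z,r)$. Consequently
$$u_p(z,r)=\int u_n(Q^{h_p(y)-h_n(y)}z,r)\,d\gamma(y)\qquad\text{for }p<n.$$
By \eqref{2-2}, $|u_p(Q^ez,r)-u_p(z,r)|\le2/\ell_n$ for each basis vector $e$. Letting $n\to\infty$ and using the ergodicity of $Q$, we see that $u_p$ depends only on $r$. By martingale convergence so does $1_E$. As $E$ is invariant and $R$ is ergodic, $E$ is null or conull. This proves (ii).
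\end{proof}

\begin{corollary}\label{cor2.8}
Let all $S_n$ be mixing and let $(T^0)^{\times l}$ be ergodic for some $l\ge1$. Let $Q$ be ergodic with no equivalent invariant probability. Then $T^Q$ is free, sharply weak mixing and of 0-type, its stable associated flow is $W^Q$, and $(T^Q)^{\times l}$ is ergodic.
\end{corollary}

\begin{proof}
By Proposition~\ref{pro2.6}(ii), $(T^Q)^{\times l}$ is ergodic. So $T^0$ and $T^Q$ are ergodic, hence free and conservative by Corollary~\ref{cor2.3}(i). By Proposition~\ref{pro2.7}, $T^Q$ is sharply weak mixing and of 0-type. If $R$ is an ergodic pmp action then $T^0\times R$ is conservative by Lemma~\ref{lem2.4}, hence ergodic by Proposition~\ref{pro2.7}(ii). Thus $T^0$ is weakly mixing, and Proposition~\ref{pro2.6}(ii) gives the flow.
\end{proof}

\section{The Haagerup property}\label{sec3}

We begin with the obstruction.

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~B]
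Let $T$ be as in (i). The representation $U_T$ shows that $G$ has the Haagerup property. Suppose that $k<\infty$. The ergodic action $T^{\times k}$ is either totally dissipative or conservative. In the second case the non-ergodic action $T\times T^{\times k}$ is totally dissipative, by sharp weak mixing. So some power $T^{\times l}$ is totally dissipative.

The vectors supported on transient sets span a dense subspace for $U_{T^{\times l}}=U_T^{\otimes l}$. Their positive definite functions have compact support, and hence are coefficients of the regular representation \cite[13.8.6]{Di}. Thus $U_T^{\otimes l}$ is weakly contained in the regular representation. Since it has almost invariant vectors, $G$ is amenable \cite[Appendix~G]{BeHaVa}.
\end{proof}

The next proposition will also serve for Theorem~D. Its scheme, in which each factor is made almost invariant under the group elements needed for the preceding ones, comes from \cite{Da1}.

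\begin{proposition}\label{pro3.1}
Let $H\subset G$ be a non-compact closed subgroup. Let $S$ be a free pmp $G$-action such that $S\restriction H$ is weakly mixing and $S$ has a F{\o}lner sequence $(B_j)$ of sets of measure $1/2$. Then there is an admissible sequence of rank $1$ with $S_n=S^{\times n}$ such that $(T^0)^{\times l}\restriction H$ is ergodic for every $l$.
\end{proposition}

\begin{proof}
Put $f_n(x_1,\dots,x_n):=\sum_{i=1}^n2^{i-1}1_{B_{j(n)}}(x_i)$. This function is uniform on $\{0,\dots,2^n-1\}$. If $j(n)$ is large then $\gamma_n\{f_n(gy)\ne f_n(y)\}$ is as small as we wish on a given compact set of elements $g$. We choose the $j(n)$ inductively. Below, $\gamma$ also denotes the product measure on any power of $Y$.

Once $f_1,\dots,f_n$ are defined, take a finite partition $\mathcal P_n$ of $Y_{\le n}$ into sets of positive measure on which $f_1,\dots,f_n$ are constant. We do this so that the $\mathcal P_n$, viewed as partitions of $Y$, increase and generate the $\sigma$-algebra of $Y$. Let $\delta_n$ be the least measure of an atom of $\mathcal P_n^{\times n}$.

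The action of $H$ on $(Y_{\le n})^n$ is ergodic. The projection of a vector onto the invariant vectors lies in the closed convex hull of its orbit. Applying this to the tuple of indicators of the atoms, we find a finitely supported probability $\eta_n$ on $H$ such that
\begin{equation}\label{3-1}
\Big\|\sum_g\eta_n(g)1_{gA}-\gamma(A)\Big\|_1\le\frac{\gamma(A)}n
\end{equation}
for each atom $A$ of $\mathcal P_n^{\times n}$. Summing over atoms, we obtain \eqref{3-1} for the atoms of $\mathcal P_n^{\times l}$, $l\le n$, as well. We require the later $j(i)$ to be so large that the sequence is admissible and
\begin{equation}\label{3-2}
\sum_{i>n}\gamma_i\{f_i(gy)\ne f_i(y)\}\le\frac{\delta_n}{n^2}\qquad\text{for }g\in\operatorname{supp}\eta_n.
\end{equation}
This imposes only finitely many conditions on each $j(i)$.

Fix $l$, and let $h_n$ and $c_n$ now refer to the $l$-th power of the sequence. Let $F$ be an $H$-invariant function on $Y^l\times\Z^l$ with $|F|\le1$. For $n\ge l$ and $v\in\Z^l$, put
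$$F_{n,v}(y):=F(y,v+h_n(y)),\qquad a_n(v):=\int F_{n,v}\,d\gamma.$$
By \eqref{2-1}, $F_{n,v}(gy)=F_{n,v}(y)$ whenever $g\in H$ and $c_n(g,y)=0$. Let $A$ be an atom of $\mathcal P_n^{\times l}$. By \eqref{3-2}, the integrals of $F_{n,v}$ over $A$ and over $gA$ differ by at most $2l\delta_n/n^2\le2\gamma(A)/n$ for $g\in\operatorname{supp}\eta_n$. Averaging over $\eta_n$ and using \eqref{3-1}, we get
$$\Big|\int_AF_{n,v}\,d\gamma-\gamma(A)a_n(v)\Big|\le\frac{3\gamma(A)}n.$$
Since $h_n$ is constant on $A$ and $v$ is arbitrary, this means that
\begin{equation}\label{3-3}
\big|\mathbb E\big(F(\cdot,v)\mid\mathcal P_n^{\times l}\big)-a_n(v-h_n)\big|\le\frac3n\qquad\text{for all }v\in\Z^l.
\end{equation}
If $l\le p<n$ then $h_p$ is also constant on the atoms, so \eqref{3-3} gives
$$\Big|a_p(v)-\int a_n(v+h_p-h_n)\,d\gamma\Big|\le\frac3n.$$
By \eqref{2-2}, $|a_p(v+e)-a_p(v)|\le6/n+2^{1-n}$ for each basis vector $e$. Letting $n\to\infty$, we see that each $a_p$ is constant. Now \eqref{3-3} and martingale convergence show that $F$ is constant.
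\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in Theorem~B for $k=\infty$]
Amenable groups have the Haagerup property, so $G$ has it in either case. By \cite[Theorem~2.2.2]{Ch--Va}, there is a mixing pmp action with a F{\o}lner sequence of sets of measure $1/2$. Its product $S$ with the action on $\Pi$ is, in addition, free. Apply Proposition~\ref{pro3.1} to $S$ with $H=G$, and let $Q$ be the transformation that Fact~\ref{fac2.2}(iv) provides for $W$. By Corollary~\ref{cor2.8} and Proposition~\ref{pro2.6}(i), $T^Q$ has all the required properties.
\end{proof}

\section{Amenable groups and finite ergodic index}\label{sec4}

In this section $G$ is amenable and $k$ is a positive integer. We use the following form of the Loomis--Whitney inequality; see \cite{Fi}.

\begin{fact}\label{fac4.1}
Let $X_1,\dots,X_{k+1}$ be independent and identically distributed, and let $D$ be a measurable set of $k$-tuples. If $\Prob((X_1,\dots,X_k)\in D)\le\epsilon$, then the probability that all the $k$-tuples obtained by omitting one $X_i$ lie in $D$ is at most $\epsilon^{(k+1)/k}$.
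\end{fact}

Let $F\subset G$ be compact with $m(F)>0$. For $y\in\Pi$, let $p_F(y)$ be the point of least time among the points of $y$ with position in $F$, and let $u_F(y)$ be its mark. This rule is a continuous form of min-wise hashing \cite{Br}. We have $u_F(gy)=u_{g^{-1}F}(y)$. Define the \emph{cell}
$$\tau_F(y):=\{g\in G\mid p_{g^{-1}F}(y)=p_F(y)\}.$$
The following properties are immediate from those of the Poisson process.
\begin{enumerate}[label=(\alph*)]
\item We have $\tau_F\subset FF^{-1}$ and
$$\Prob(g\in\tau_F)=\frac{m(F\cap g^{-1}F)}{m(F\cup g^{-1}F)}.$$
If $g\in\tau_F(y)$ then $u_F(gy)=u_F(y)$.
\item The cell is determined by the positions and times. Given these, the marks are independent and uniform on $[0,1)$.
\item If $g_ig_j^{-1}\notin FF^{-1}$ for all $i\ne j$ then the sets $g_i^{-1}F$ are disjoint. Hence the variables $u_F(g_iy)$ are independent and uniform.
\end{enumerate}
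By (a) and the F{\o}lner condition \cite{EmGr}, we can choose $F$ so that $\Prob(g\notin\tau_F)$ is uniformly as small as we wish on any given compact set.

\begin{proposition}\label{pro4.2}
There is an admissible sequence $(S_n,f_n)$ of rank $2$, with all $S_n$ mixing, that has the following properties.
\begin{enumerate}
\item $(T^0)^{\times k}$ is conservative.
\item Let $T'$ be the skew product on $Y\times\Z$ defined by the first coordinate $c'$ of $c$. Then $(T')^{\times(k+1)}$ is totally dissipative.
\end{enumerate}
\end{proposition}

\begin{proof}
Let each $S_n$ be the action on $\Pi$. We will choose compact sets $F_n$ and positive integers $L_n$. Split $[0,1)$ into $nL_n$ equal intervals, and label them by the points of the box $[0,L_n)\times[0,n)\subset\Z^2$. Let $f_n(y)$ be the label of the interval containing $u_{F_n}(y)$. Put
$$K_n:=F_nF_n^{-1},\qquad s_n:=m'(K_n),\qquad\rho_n:=\prod_{j\le n}(jL_j)^{-1}.$$
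For independent points $y^1,y^2,\dots$ of $Y$, write $\tau_n^i:=\tau_{F_n}(y^i_n)$ and
$$J_n^{(l)}:=\sigma(\tau_{n+1}^1\cap\dots\cap\tau_{n+1}^l).$$

\medskip
\emph{Choice of the parameters.} Fix increasing compact sets $C_n$ whose interiors cover $G$, and take any compact $F_1$ of positive measure. Suppose that $F_1,\dots,F_n$ and $L_1,\dots,L_{n-1}$ have been chosen. Given a candidate for $F_{n+1}$, let $q_n$ be the largest $q\ge0$ such that $\Prob(J_n^{(k)}\ge q)\ge1/(n+1)$. Then
\begin{equation}\label{4-1}
\Prob(J_n^{(k)}>q_n)\le\frac1{n+1}\le\Prob(J_n^{(k)}\ge q_n).
\end{equation}
Set $L_n:=\lceil q_n^{2/(2k+1)}\rceil$.

We can make $q_n$ arbitrarily large. Indeed, take a compact set $C$ with $\sigma(C)$ large. If $\Prob(g\notin\tau_{n+1}^1)\le1/(4k)$ on $C$, then Markov's inequality gives $J_n^{(k)}\ge\sigma(C)/2$ with probability at least $1/2$. So $q_n\ge\sigma(C)/2$.

As $q_n\to\infty$, we have $L_n\to\infty$, $q_nL_n^{-k-1}\to0$ and $q_nL_n^{-k}\to\infty$. Hence we can choose $F_{n+1}$ so that
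\begin{gather}
\Prob(g\notin\tau^1_{n+1})\le\frac{2^{-n}}{1+s_n}\qquad\text{for }g\in K_n\cup C_n,\label{4-2}\\
L_n\ge2^n(1+s_n),\qquad q_nL_n^{-k-1}\le2^{-n},\qquad q_n\rho_n^k\ge2^{n+1}(1+s_n).\label{4-3}
\end{gather}
By (a), \eqref{4-2} and \eqref{4-3}, the sequence is admissible and $K_n\subset K_{n+1}$. Moreover,
\begin{equation}\label{4-4}
\sum_{j>n}\Prob(g\notin\tau^1_j)\le\frac{2^{1-n}}{1+s_n}\qquad\text{for }g\in K_n.
\end{equation}

\medskip
\emph{Proof of (i).} Let $N:=\{g\mid c(g,y^i)=0\text{ for all }i\le k\}$. We claim that $\sigma(N)=\infty$ almost surely. Put
$$E_n:=(\tau_{n+1}^1\cap\dots\cap\tau_{n+1}^k)\setminus K_n,\qquad\Omega_n:=\{J_n^{(k)}\ge q_n\}.$$
Both depend only on $(y^i_{n+1})_{i\le k}$. So the events $\Omega_n$ are independent, and by \eqref{4-1} infinitely many of them occur almost surely.

Let $\chi_n(g)$ be the indicator of the event that $f_j(gy^i_j)=f_j(y_j^i)$ for all $i\le k$ and $j\le n$. Let $X_n:=\int_{E_n}\chi_n\,d\sigma$. The random function $\chi_n$ is independent of $(y^i_{n+1})_{i\le k}$. By (c), for $g,h\notin K_n$ we have $\mathbb E\chi_n(g)=\rho_n^k$, and $\chi_n(g)$ and $\chi_n(h)$ are uncorrelated unless $h\in K_ng$. Conditionally on $(y^i_{n+1})_{i\le k}$, the variable $X_n$ therefore has mean $b_n:=\rho_n^k\sigma(E_n)$ and variance at most $s_nb_n$. On $\Omega_n$, \eqref{4-3} gives
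$$b_n\ge\rho_n^kq_n-s_n\ge2^n(1+s_n).$$
By Chebyshev's inequality, $\Prob(\Omega_n\cap\{X_n<2^{n-1}\})\le2^{2-n}$. By the Borel--Cantelli lemma, almost surely $X_n\ge2^{n-1}$ for infinitely many $n$.

Let $B_n$ be the set of $g\in K_{n+1}$ such that $g\notin\tau^i_j$ for some $i\le k$ and $j>n+1$. By \eqref{4-4}, $\mathbb E\sigma(B_n)\le k2^{-n}$, so $\sigma(B_n)\to0$ almost surely. If $g\in E_n\setminus B_n$ and $\chi_n(g)=1$, then every term of every series $c(g,y^i)$, $i\le k$, vanishes. Thus $\sigma(N)\ge X_n-\sigma(B_n)$, and the claim follows.

By Lemma~\ref{lem2.4}, the conservative part of $(T^0)^{\times k}$ contains $Y^k\times\{0\}$. This part is invariant under the translations of $\Z^{2k}$, so it is the whole space.

\medskip
\emph{Proof of (ii).} Let $N':=\{g\mid c'(g,y^i)=0\text{ for all }i\le k+1\}$. By Lemma~\ref{lem2.4} and translation invariance, it suffices to show that $\sigma(N')<\infty$ almost surely.

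If $J_n^{(k+1)}>q_n$, then the intersection of any $k$ of the cells $\tau^1_{n+1},\dots,\tau_{n+1}^{k+1}$ has $\sigma$-measure greater than $q_n$. By \eqref{4-1} and Fact~\ref{fac4.1},
$$\Prob(J_n^{(k+1)}>q_n)\le(n+1)^{-(k+1)/k}.$$
These bounds are summable. Hence, almost surely,
\begin{equation}\label{4-5}
J_n^{(k+1)}\le q_n\qquad\text{for all large }n.
\end{equation}

Let $\mathfrak U$ be the $\sigma$-algebra generated by the positions and times in all the configurations $y^i_j$. Put
$$V_n:=\bigcap_{j>n}\ \bigcap_{i\le k+1}\tau_j^i,\qquad n\ge0.$$
These sets are determined by $\mathfrak U$. They increase, and $V_0\subset K_1$. By \eqref{4-2} and Fubini's theorem, their union is almost surely $\sigma$-conull.

Let $g\in V_n\setminus V_{n-1}$. Then the set $I:=\{i\le k+1\mid g\notin\tau_n^i\}$ is non-empty. For $i\in I$, the mark of the point $p_{g^{-1}F_n}(y_n^i)$ enters $c'(g,y^i)$ only through the first coordinate of $f_n(gy^i_n)$. That coordinate is uniform on $L_n$ values. Conditioning on all other marks and using (b), we obtain
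$$\Prob(g\in N'\mid\mathfrak U)\le L_n^{-\#I}.$$
If $\#I\le k$ then $g$ belongs to some $\tau_n^i$, and hence to $K_n$. In every case $g\in\bigcap_{i\le k+1}\tau^i_{n+1}$. Therefore
$$\mathbb E(\sigma(N')\mid\mathfrak U)\le s_1+\sum_{n\ge1}\Big(\frac{s_n}{L_n}+\frac{J_n^{(k+1)}}{L_n^{k+1}}\Big).$$
By \eqref{4-3} and \eqref{4-5}, the right-hand side is almost surely finite. Hence so is $\sigma(N')$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in Theorem~B for $k<\infty$]
Take the sequence from Proposition~\ref{pro4.2}. The action $(T^0)^{\times k}$ is conservative. It is therefore ergodic, by Proposition~\ref{pro2.7}(ii) applied to the $k$-th power of the sequence and a trivial $R$.

Let $Q_1$ be the transformation of a space $Z_1$ that Fact~\ref{fac2.2}(iv) provides for $W$. Define a $\Z^2$-action on $\Z\times Z_1$ by
$$Q^{(a,b)}(j,z):=(j+a,\,Q_1^bz).$$
It is ergodic, has no equivalent invariant probability, and $W^Q=W$. By Corollary~\ref{cor2.8} and Proposition~\ref{pro2.6}(i), $T^Q$ has all the required properties except possibly for the index, and $(T^Q)^{\times k}$ is ergodic.

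Since $T'$ is a factor of $T^Q$, the action $(T^Q)^{\times(k+1)}$ is totally dissipative. By Corollary~\ref{cor2.3}(ii), it is not ergodic. So the index is $k$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Normalized indicators of F{\o}lner sets are almost invariant vectors, so the necessity follows from Theorem~B. If $W$ is the translation flow then, for finite and infinite $k$ alike, the action constructed above is $T^0$. It has the required F{\o}lner sequences by Proposition~\ref{pro2.6}(i).
\end{proof}

\section{Beyond the Haagerup property}\label{sec5}

\begin{proof}[Proof of Theorem~D]
Suppose that $T$ exists and that the pair has property~(T). Then $U_T$ has an $H$-invariant unit vector $\xi$, and $|\xi|^2$ is the density of an $H$-invariant probability. By ergodicity this probability is equivalent to the given measure, a contradiction.

Conversely, suppose that the pair does not have property~(T). Then there is a pmp $G$-action that is weakly mixing on $H$ and has a F{\o}lner sequence of sets of measure $1/2$. This is the Gaussian construction of \cite{CoWe} in its relative form; see the proof of \cite[Theorem~D(ii)]{Da1}. Multiplying by the action on $\Pi$, we make it free.

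Proposition~\ref{pro3.1} gives an admissible sequence for which $T^0\restriction H$ has infinite ergodic index. By Fact~\ref{fac2.2}(iii), $T^0\restriction H$ is weakly mixing. Take $Q$ from Fact~\ref{fac2.2}(iv). The sequence is admissible for $H$ as well as for $G$, so Proposition~\ref{pro2.6} gives the almost invariant vectors, the index and the stable flow of $T:=T^Q$. Finally, $T\restriction H$ has no equivalent invariant probability: either $W$ is not the translation flow, or $T\restriction H=T^0\restriction H$ is ergodic and preserves an infinite measure.
\end{proof}

Now let $G$ be unimodular and non-amenable. Fix a symmetric probability $\kappa$ on $G$ that is equivalent to $m$. Let $\theta$ be the left shift on $(\Omega,\Prob):=(G,\kappa)^{\Z}$. For a $G$-action $R$ on a probability space $(Z',\nu')$, define a transformation of $\Omega\times Z'$ by
$$V_R(\omega,r):=(\theta\omega,\,R_{\omega_0}^{-1}r).$$
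The next lemma is a version of the Hopf argument; compare \cite{Ka}.

\begin{lemma}\label{lem5.1}
If $R$ is ergodic then $V_R$ is either totally dissipative, or conservative and ergodic.
\end{lemma}

\begin{proof}
Let $\mathfrak F_+$ be the $\sigma$-algebra generated by $r$ and $(\omega_i)_{i\ge0}$, and let $\mathfrak F_-$ be generated by $r$ and $(\omega_i)_{i<0}$. By independence, a function measurable with respect to both depends only on $r$. If it is also $V_R$-invariant, then it is $R_g$-invariant for a.e. $g$, hence for all $g$, and so it is constant.

The Radon--Nikodym derivative $w_n$ of $V_R^n$ is $\mathfrak F_+$-measurable for $n\ge0$ and $\mathfrak F_-$-measurable for $n\le0$. Since
$$\mathcal C(V_R)=\Big\{\sum_{n\ge0}w_n=\infty\Big\}=\Big\{\sum_{n\le0}w_n=\infty\Big\},$$
the conservative part is null or conull.

Suppose that it is conull. Let $f$ be a bounded function of $r$ and finitely many $\omega_i$. By the Hurewicz ergodic theorem \cite{Aa}, the averages
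$$\frac{\sum_{n=0}^Nw_n\cdot f\circ V_R^n}{\sum_{n=0}^Nw_n}$$
converge to the conditional expectation $f^*$ of $f$ with respect to the invariant sets. The function $f\circ V_R^n$ is $\mathfrak F_+$-measurable for large $n$, and the denominators tend to infinity. So $f^*$ is $\mathfrak F_+$-measurable. The same argument for $V_R^{-1}$ shows that it is $\mathfrak F_-$-measurable. Hence $f^*$ is constant. As such functions $f$ are dense in $L^1$, $V_R$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~E]
For amenable $G$, apply Theorem~B with $k=1$. So let $G$ be non-amenable. The transformation $V(x,\omega):=(x\omega_0,\theta\omega)$ of $G\times\Omega$ preserves $m\otimes\Prob$ and commutes with the left translations of $G$.

The operator $(P\xi)(x):=\int\xi(xg)\,d\kappa(g)$ on $L^2(G)$ has norm less than $1$ \cite{BeCh}. Hence, for each compact $C\subset G$, the function $\psi_C:=\sum_{n\in\Z}P^{|n|}1_C$ belongs to $L^2(G)$. We have
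$$\varphi_C(g):=\sum_{n\in\Z}(m\otimes\Prob)\big((gC\times\Omega)\cap V^{-n}(C\times\Omega)\big)=\int_C\psi_C(gx)\,dm(x).$$
The function $\varphi_C$ is a coefficient of the regular representation, so it vanishes at infinity. It belongs to $L^2(G)$ by unimodularity.

Since $\varphi_C$ is finite at the identity, $V$ is totally dissipative. Let $(X,\mu)$ be its orbit space, identified with a fundamental domain. The left translations induce a $\mu$-preserving $G$-action $S$ on $X$, which is free because $\theta$ is aperiodic. The images $A_C\subset X$ of the sets $C\times\Omega$ have finite measure and exhaust $X$, and
\begin{equation}\label{5-1}
\mu(S_gA_C\cap A_C)\le\varphi_C(g).
\end{equation}
As $\varphi_C^2$ is integrable, Lemma~\ref{lem2.4} shows that $S\times S$ is totally dissipative.

By Theorem~B for the group $\Z$, there is a sharply weak mixing transformation $Q$ of a space $Z$ with stable associated flow $W$. Let $T$ be the $G$-action on the orbit space of $V\times Q$. This space is $X\times Z$, and
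$$T_g(x,z)=(S_gx,\,Q^{n(g,x)}z)$$
for an integer-valued cocycle $n$. Hence $T$ is free and $T\times T$ is totally dissipative. If $\xi,\eta\in L^2(X;L^2(Z))$ are supported on $A_C$ and have fiber norms at most $1$, then $|\langle U_T(g)\xi,\eta\rangle|\le\varphi_C(g)$ by \eqref{5-1}. So $T$ is of 0-type.

Let $R$ be an ergodic $G$-action on $Z'$. On $G\times\Omega\times Z\times Z'$, let $G$ act diagonally on the first and last factors, and let $\Z$ act by $V\times Q\times\mathrm{id}$. The quotient by $\Z$ carries the action $T\times R$. The quotient by $G$, given by $(x,\omega,z,r)\mapsto(\omega,R_x^{-1}r,z)$, carries the transformation $V_R\times Q$. These two free actions thus have the same orbit space and the same invariant sets. So one of them is ergodic, or totally dissipative, if and only if the other is. By Lemma~\ref{lem5.1} and the sharp weak mixing of $Q$, the action $T\times R$ is ergodic or totally dissipative.

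If $R$ is pmp then $V_R$ is pmp, hence conservative, hence ergodic. So $V_R\times Q$ is ergodic with associated flow $W$. Since $S$ and $R$ preserve measure, the Maharam extension of $T\times R$ is obtained by replacing $Q$ with $\widetilde Q$ in the construction. Its invariant sets are thus those of $V_R\times\widetilde Q$. Therefore $T$ has stable associated flow $W$.

Finally, take $R$ trivial. The transformation $\theta\times Q$ is conservative by Corollary~\ref{cor2.3}(i). So the ergodic action $T$ is not totally dissipative, and hence is conservative. Thus $T$ is sharply weak mixing. Its ergodic index is $1$ by Corollary~\ref{cor2.3}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~F]
If $G$ is unimodular, apply Theorem~E. Otherwise $G$ does not have property~(T) \cite[Corollary~1.3.6]{BeHaVa}, and we apply Theorem~D with $H=G$.
\end{proof}

\end{document}
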